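\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{ppn}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cJ}{\mathcal J}
\newcommand{\mg}{\mathfrak m}
\newcommand{\q}{\mathsf q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\erf}{erf}

\title{Exact Persistence Exponents of Random Hermitian Matrix Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

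\begin{document}
\maketitle

\begin{abstract}
Consider a polynomial of even degree $n$ whose coefficients are i.i.d.\ $N\times N$ Hermitian matrices with the mean and covariance of the GUE. We show that it has $r$ positive and $s=N-r$ negative eigenvalues at every real point with probability $n^{-4b_{r,s}+o(1)}$, and we compute $b_{r,s}$ exactly for all $r$ and $s$. This gives the decay rates of the probabilities that the polynomial is positive definite on the real line and that its determinant has no real zero. The exponents are universal under a support condition and a moment condition, and the order of the moment is optimal. They are also the persistence exponents of the matrix-valued heat equation in the plane. The scalar exponent $3/4$ and its universality under finite variance form the case $N=1$.
\end{abstract}

\section{Introduction}

Fix $N\ge1$. Let $\cH$ be the space of $N\times N$ complex Hermitian matrices, with operator norm $|\cdot|$. We study
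$$Q_n(x):=\sum_{i=0}^n\xi_ix^i,$$
where the $\xi_i\in\cH$ are i.i.d.\ and have the first two moments of the Gaussian unitary ensemble (GUE):
\begin{equation}\label{eq:cov}
\E\xi_0=0,\qquad \E(\tr A\xi_0)^2=\tr A^2\quad\text{for all }A\in\cH.
\end{equation}
The entries of one coefficient need not be independent. For $r+s=N$, let $\Omega_{r,s}\subset\cH$ be the set of matrices with $r$ positive and $s$ negative eigenvalues, and put
$$p_n^{(r,s)}:=\P\big(Q_n(x)\in\Omega_{r,s}\text{ for all }x\in\R\big).$$
Thus $p_n^{(N,0)}$ is the probability that $Q_n$ is positive definite on $\R$, and $\sum_{r+s=N}p_n^{(r,s)}$ is the probability that $\det Q_n$ has no real zero.

For scalar polynomials the two basic questions about persistence have been whether the decay exponent is universal and what its value is. We answer both for every $N$ and every signature. Define
\begin{equation}\label{eq:b}
\sigma_N(k):=\frac{\int_0^{\pi/2}\sinh(2k\phi)\cos^{N-1}\phi\,d\phi}{\int_0^{\pi/2}\cosh(2k\phi)\cos^{N-1}\phi\,d\phi},\qquad
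b_{r,s}:=\frac{(r-s)^2}{8}-\frac1{16}-\frac1{2\pi}\int_0^\infty\log\sigma_N(k)\,dk.
\end{equation}
Some condition on the support is needed, because $Q_n(0)=\xi_0$. We assume that
\begin{equation}\label{eq:supp}
\text{the support of $\xi_0$ contains $H$ and $\gamma_0H$ for some $H\in\Omega_{r,s}$ and $\gamma_0\in[-1,1)$.}
\end{equation}
If the law is symmetric, or has $0$ in its support, this is just the necessary condition $\P(\xi_0\in\Omega_{r,s})>0$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:cov}, \eqref{eq:supp} and $\E|\xi_0|^{4b_{r,s}}<\infty$. Then
\begin{equation}\label{eq:main}
\lim_{n\to\infty}-\frac{\log p^{(r,s)}_{2n}}{\log n}=4b_{r,s}.
\end{equation}
If these assumptions hold with $|r-s|\le1$, then also $\P(\det Q_{2n}\text{ has no real zero})=n^{-4b_{r,s}+o(1)}$.

The order of the moment is optimal: if $2\le q<4b_{r,s}$, then \eqref{eq:main} fails for some law satisfying \eqref{eq:cov}, \eqref{eq:supp} and $\E|\xi_0|^q<\infty$.
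\end{theorem}

Let $Y$ be the centered stationary Gaussian process in $\cH$ with
$$\E\big[\tr(AY(t))\tr(A'Y(t'))\big]=\tr(AA')\sech\big((t-t')/2\big).$$
Up to a scalar factor, $Y(t)$ is the value at the origin, at time $e^t$, of the solution of the heat equation in $\R^2$ started from $\cH$-valued white noise.

\begin{theorem}\label{thm:stat}
For all $r,s$, we have $\displaystyle\lim_{T\to\infty}-\frac1T\log\P\big(Y(t)\in\Omega_{r,s}\text{ for all }t\in[0,T]\big)=b_{r,s}$.
\end{theorem}

\begin{remark}
For $N=1$ we have $\sigma_1(k)=\tanh(\pi k/2)$, so $b_{1,0}=3/16$. Condition \eqref{eq:supp} then holds automatically for one of the two signs, and we recover the exponent $3/4$ under finite variance.

For $N=2$ we have $\sigma_2(k)=(\sinh\pi k-2k)/\cosh\pi k$, so $b_{1,1}\approx0.107$ and $b_{2,0}=b_{1,1}+\frac12\approx 0.607$. The latter is the exponent for four independent scalar $\sech$ processes to stay in the light cone $Y_0>(Y_1^2+Y_2^2+Y_3^2)^{1/2}$. Since $4b_{2,0}>2$, finite variance is no longer enough for universality.

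For large $N$, put $k=u\sqrt{N/2}$. Then $\sigma_N\to\erf(u)$, while $\sigma_N\ge c\min(u,1)$ and $1-\sigma_N\le Ce^{-cu}$ uniformly in $N$. Hence $b_{r,s}=(r-s)^2/8+(c_\infty+o(1))\sqrt N$ with $c_\infty=-(2\pi\sqrt2)^{-1}\int_0^\infty\log\erf(u)\,du$.
\end{remark}

The scalar problem goes back to Littlewood and Offord \cite{LO39}, who proved the bound $O(1/\log n)$. Poonen and Stoll \cite{PS99} conjectured a universal power law. Dembo, Poonen, Shao and Zeitouni \cite{DPSZ02} proved it when all moments are finite, and expressed the exponent through the $\sech$ process. Dembo and Mukherjee \cite{DM15} treated Gaussian coefficients with regularly varying variances, as well as the heat equation. Ghosal and Mukherjee \cite{GM24}, whose paper is our starting point, obtained universality under finite variance.

These arguments do not evaluate the exponent, and very few persistence exponents of smooth Gaussian processes are known exactly. The value $3/16$ was found by Poplavskyi and Schehr \cite{PS18}, through truncated orthogonal matrices and through the Ising chain of Derrida, Hakim and Pasquier \cite{DHP96}. See also Dornic \cite{Dor18}, and the proofs of Gebert and Poplavskyi \cite{GP19} for truncations and of FitzGerald, Tribe and Zaboronski \cite{FTZ22} for the Gaussian process. These works rest on the Pfaffian structure of the real zeros \cite{For10,MS13}.

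Gaussian power series whose matrix coefficients have no symmetry were related to truncations of Haar matrices by Krishnapur \cite{Kri09} and by Forrester and Ipsen \cite{FI19}. For a single Hermitian matrix, the probability of being positive definite was studied by Dean and Majumdar \cite{DeM06}. The spectral density of Hermitian pencils with an indefinite leading term was studied by Feinberg and Riser \cite{FR21}. To our knowledge, no exponent $b_{r,s}$ with $N\ge2$ has been computed before. Our formula is specific to complex Hermitian coefficients of equal variance. We do not evaluate the exponents for real symmetric coefficients, or those for the weighted polynomials of \cite{DM15,GM24}.

\section{Proof Ideas}

From now on $r,s$ are fixed, $\Omega=\Omega_{r,s}$, and the degree $n$ is even. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $H\in\cH$, with $\lambda_0=\infty$ and $\lambda_{N+1}=-\infty$. For an involution $J\in\Omega$, define the \emph{margins}
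$$\mg(H):=\min\{\lambda_r(H),-\lambda_{r+1}(H)\},\qquad \mg_J(H):=\min\{\pm v^*Hv:\ Jv=\pm v,\ |v|=1\}.$$
Both are positively homogeneous and $1$-Lipschitz. We have $\Omega=\{\mg>0\}$, and $\mg=\max_J\mg_J$ by the min-max principle. Moreover $\mg_J$ is superadditive and $\mg_J(H+aJ)=\mg_J(H)+a$. Put
\begin{equation}\label{eq:bstar}
b_*:=\sup_{\delta>0}\ \liminf_{T\to\infty}-\frac1T\log\P\big(\mg(Y)\ge-\delta\text{ on }[0,T]\big)\in[0,\infty].
\end{equation}

We evaluate $b_*$ with a solvable model. Let $W$ be uniformly distributed among the Hermitian involutions of $\C^N\oplus\C^{2m}$ with $m+r$ eigenvalues $+1$ and $m+s$ eigenvalues $-1$. Let $A$ be its compression to $\C^{2m}$, let $\Theta:=\diag(I_m,-I_m)$, and set
$$P_m:=\P\big(\det(A-x\Theta)\ne0\text{ for all }x\in\R\big).$$
The use of a truncated Haar matrix follows \cite{Kri09,For10}. We prove three statements:
\begin{align*}
\mathfrak{Exact}:&\quad \lim\frac{\log P_m}{\log m}=-2b_{r,s};\\
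\mathfrak{LimSup}:&\quad \limsup\frac{\log P_m}{\log m}\le-2b_*,\qquad \limsup\frac{\log p_n^{(r,s)}}{\log n}\le-\min(4b_*,q);\\
\mathfrak{LimInf}:&\quad \liminf\frac{\log P_m}{\log m}\ge-2b_*,\qquad \liminf\frac{\log p_n^{(r,s)}}{\log n}\ge-4b_*.
\end{align*}
The upper bound for $p_n^{(r,s)}$ assumes \eqref{eq:cov} and $\E|\xi_0|^q<\infty$ with $q\ge2$. The lower bound assumes \eqref{eq:cov} and \eqref{eq:supp}.

\medskip\noindent\textbf{Idea of $\mathfrak{Exact}$.}
The pencil $A-x\Theta$ has no real eigenvalue exactly when both Hermitian forms vanish on an $m$-dimensional subspace on which the pencil has its spectrum in the upper half-plane. This fact is familiar from the theory of Riccati equations \cite{LR95}. The subspace is unique, so $P_m$ equals the \emph{expected number} of such subspaces, and the Kac--Rice formula computes it. No correlation function of real eigenvalues is needed.

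\medskip\noindent\textbf{Idea of $\mathfrak{LimSup}$.}
We show that $P_m$, like $p_n^{(r,s)}$, is the persistence probability of a weighted sum of independent random matrices. As in \cite{GM24}, we cut such sums into geometric blocks. An unusually large block can hide the failure of other blocks. We charge it for each block that it hides, and this leads to the moment of order $4b_*$.

\medskip\noindent\textbf{Idea of $\mathfrak{LimInf}$.}
When $rs>0$ the cone $\Omega$ is not convex, and Slepian's inequality is unavailable. We show that a persistent path can be given a margin, and can be steered towards a fixed involution at both ends, at a negligible exponential cost. Such pieces can be concatenated. Only a bounded number of scales then remain to be treated by hand.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:stat}, given the three statements]
The statements about $P_m$ give $b_*=b_{r,s}$. Theorem \ref{thm:stat} follows from \eqref{eq:bstar} and Lemma \ref{lem:margin} below. Taking $q=\max(2,4b_{r,s})$ gives \eqref{eq:main}. For fixed $N$, the exponent $b_{r,s}$ is smallest when $|r-s|\le1$. Summing the upper bounds over all signatures therefore gives the claim about $\det Q_n$.

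For optimality, choose $q<q'<4b_{r,s}$. Let $\xi_0=\zeta G$, where $G$ is a GUE matrix and $\zeta\ge0$ is an independent scalar with $\E\zeta^2=1$ and $\P(\zeta>x)\asymp x^{-q'}$. By Abel summation and Doob's inequality, with probability at least $1/2$ both $\sum_{0<i<n}\xi_ix^i$ and $\sum_{0<i<n}\xi_{n-i}x^i$ are bounded by $C\sqrt n$ on $[-1,1]$. If also $\mg_J(\xi_0),\mg_J(\xi_n)>C\sqrt n$, then $\mg_J(Q_n)>0$ on $\R$. Hence $p_n^{(r,s)}\ge cn^{-q'}$.
\end{proof}

\section{The solvable model}

\subsection{Notation and statements}

We use the following facts about Meixner--Pollaczek polynomials \cite[Section 9.7]{KLS10}. For $\lambda>0$, the orthonormal polynomials $\q_j^\lambda$ of the probability density
$$\omega_\lambda(k):=\frac{2^{2\lambda}}{2\pi\Gamma(2\lambda)}|\Gamma(\lambda+ik)|^2,\qquad k\in\R,$$
have the parity of $j$ and leading coefficient $2^j/\sqrt{j!(2\lambda)_j}$. They satisfy
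\begin{gather}
k\q_j^\lambda=a_{j+1}\q^\lambda_{j+1}+a_j\q^\lambda_{j-1},\qquad a_j=\tfrac12\sqrt{j(j+2\lambda-1)},\label{eq:rec}\\
\sum_{j\ge0}\sqrt{(2\lambda)_j/j!}\;\q_j^\lambda(k)(iz)^j=(1-z)^{-\lambda-ik}(1+z)^{-\lambda+ik},\qquad|z|<1.\label{eq:gen}
\end{gather}
In the rest of this section $\lambda=(N+1)/2$, $\nu=N/2$, and
$$c(u,v):=\sqrt{\pi(u+v+1)/2}\,\binom{u+v}{u}2^{-u-v}.$$

\begin{ppn}\label{ppn:exact}
For every $m\ge1$,
$$P_m=\prod_{j=0}^{m-1}c(j,j)\,c(j+r,j+s)\cdot\Big|\det\Big[\int_\R\q^\lambda_{2i+1}\q^\lambda_{2j}\,\sigma_N\,\omega_\lambda\,dk\Big]_{i,j=0}^{m-1}\Big|.$$
\end{ppn}

\begin{lem}\label{lem:szego}
Let $\psi\in C^1(\R)$ be even and positive, with $|\psi-1|+|\psi'|=O(k^{-2})$ at infinity. Then
$$\lim_{m\to\infty}\frac1{\log m}\log\det\Big[\int_\R\q^\nu_{2i+1}\q^\nu_{2j+1}\,\psi\,\omega_\nu\,dk\Big]_{i,j=0}^{m-1}=\frac1\pi\int_0^\infty\log\psi\,dk.$$
\end{lem}

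The next two lemmas connect the model with sums of independent matrices. Let $\theta_1,\dots,\theta_m\in(0,\pi)$ be such that the $u_j=\cos\theta_j$ have joint density proportional to $\prod_{i<j}(u_i-u_j)^2\prod_j(1-u_j)^r(1+u_j)^s$. Add $r$ further points $\theta_j=0$ and $s$ further points $\theta_j=\pi$. Let $g_1,\dots,g_{m+N}$ be i.i.d.\ standard complex Gaussian vectors in $\C^N$, independent of the points.

\begin{lem}\label{lem:linear}
We have $P_m=\P\big(F_m(x)\in\Omega\text{ for all }x\in(-1,1)\big)$, where
$$F_m(x):=\sum_{j=1}^{m+N}\frac{\cos\theta_j-x}{1-2x\cos\theta_j+x^2}\,g_jg_j^*.$$
\end{lem}

Call the points \emph{$K$-rigid} if, for every $\theta\le\pi/2$, their numbers in $(0,\theta]$ and in $[\pi-\theta,\pi)$ both differ from $m\theta/\pi$ by at most $K+(m\theta)^{1/4}$.

\begin{lem}\label{lem:rigid}
Uniformly in $m$, the points are $K$-rigid with probability at least $1-Ce^{-cK}$. The probability that one of $\theta_1,\dots,\theta_m$ lies within $1/(Km)$ of $\{0,\pi\}$ is at most $C/K$.
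\end{lem}

\subsection{Proof of $\mathfrak{Exact}$}

By Stirling's formula,
\begin{equation}\label{eq:pref}
c(j,j)\,c(j+r,j+s)=1+\frac{1-(r-s)^2}{4j}+O(j^{-2}).
\end{equation}
Put
$$\Upsilon_\nu(k):=\frac{|\Gamma(\nu+\frac12+ik)|^2}{k\,|\Gamma(\nu+ik)|^2},\qquad\psi:=\sigma_N\Upsilon_\nu,$$
so that $\sigma_N\omega_\lambda/k=(2/N)\psi\omega_\nu$. Both $\q^\lambda_{2j+1}$ and $k\q^\lambda_{2j}$ are odd polynomials of degree $2j+1$. Expanding them in the $\q^\nu_{2i+1}$ is a triangular change of basis. Comparing leading coefficients, we find that the determinant in Proposition \ref{ppn:exact} equals
\begin{equation}\label{eq:basis}
\prod_{j=0}^{m-1}\sqrt{\frac{2j+1}{2j+N+1}}\cdot\det\Big[\int\q^\nu_{2i+1}\q^\nu_{2j+1}\psi\,\omega_\nu\,dk\Big].
\end{equation}

We have $\Upsilon_0=\tanh\pi k$ and $\Upsilon_\nu\Upsilon_{\nu+1/2}=1+\nu^2/k^2$. Also $1-\sigma_N$ and $\sigma_N'$ decay exponentially as $k\to+\infty$, and $\sigma_N'(0)>0$. Thus $\psi$ satisfies the hypotheses of Lemma \ref{lem:szego}. Since $\int_0^\infty\log\tanh\pi k\,dk=-\pi/8$ and $\int_0^\infty\log(1+\nu^2/k^2)\,dk=\pi\nu$, induction on $N$ gives $\int_0^\infty\log\Upsilon_\nu\,dk=\pi N/4-\pi/8$. Combining this with \eqref{eq:pref} and \eqref{eq:basis} yields
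$$\lim_{m\to\infty}\frac{\log P_m}{\log m}=\frac{1-(r-s)^2}4-\frac N4+\Big(\frac N4-\frac18\Big)+\frac1\pi\int_0^\infty\log\sigma_N\,dk=-2b_{r,s}.\qquad\square$$

\subsection{Proof of Proposition \ref{ppn:exact}}

\noindent\textbf{Step 1: the event as a count.}
The $m$-dimensional subspaces on which the form $\Theta$ vanishes are the ranges of $V=V_U:=2^{-1/2}\binom{I}{U}$, with $U$ in the unitary group $\mathrm U(m)$. Put
$$\Phi(U):=V^*AV,\qquad Z(U):=V^*\Theta AV.$$
Call $U$ an \emph{upper zero} if $\Phi(U)=0$ and the eigenvalues $z_1,\dots,z_m$ of $Z(U)$ all have positive imaginary part.

If $\Phi(U)=0$, then in the orthonormal basis $(V,\Theta V)$ the matrix $\Theta A$ is block upper triangular, with diagonal blocks $Z$ and $Z^*$. So if $U$ is an upper zero, $\Theta A$ has no real eigenvalue, and the range of $V$ is its spectral subspace for the upper half-plane. In particular $U$ is unique.

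Conversely, suppose $\Theta A$ has no real eigenvalue. Its characteristic polynomial is real, so that spectral subspace has dimension $m$. Let $V'$ be a basis of it, with $AV'=\Theta V'Z'$. The matrix $X=V'^*\Theta V'$ satisfies $XZ'=V'^*AV'=Z'^*X$. Since $Z'$ and $Z'^*$ have disjoint spectra, $X=0$, and then $V'^*AV'=0$. Hence $P_m$ is the expected number of upper zeros.

\medskip\noindent\textbf{Step 2: the Kac--Rice formula.}
On $m\times m$ Hermitian matrices use the measure $\prod_jdX_{jj}\prod_{i<j}d\Re X_{ij}\,d\Im X_{ij}$. In the charts $X\mapsto Ue^{iX}$, the group $\mathrm U(m)$ has volume
$$v_m=(2\pi)^m\pi^{m(m-1)/2}\Big/\prod_{j<m}j!.$$
The compression $X$ of $W$ to a fixed $m$-dimensional subspace has the matrix beta law, with density $\rho_0\det(1+X)^r\det(1-X)^s$ on $-1<X<1$. The complex matrix beta integral gives
\begin{equation}\label{eq:beta}
\rho_0=2^{-m^2-mN}\pi^{-m(m-1)/2}\prod_{j<m}\frac{(m+N+j)!}{(r+j)!\,(s+j)!}.
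\end{equation}
So $\Phi(U)$ has density $\rho_0$ at $0$.

Along $Ue^{iX}$, the derivative of $V$ is $\frac i2(V-\Theta V)X$. At a zero, the derivative of $\Phi$ is therefore $X\mapsto\frac i2(XZ-Z^*X)$. Its Jacobian is $2^{-m^2}\prod_{j,l}|z_j-\bar z_l|$, which is nonzero at an upper zero.

Let $L\subset\C^{N+2m}$ be the range of $V$. When $\Phi(U)=0$ we have $WL\perp L$. Conjugating $W$ by rotations of $L\oplus WL$ moves $\Phi(U)$ in every Hermitian direction, so $\Phi$ is a submersion in $W$ there. This justifies the Kac--Rice (coarea) formula. The conditional law of $W$ given $\Phi(U)=0$ is invariant under the unitary group of $L^\perp$. Under this law, $WV$ is a uniform isometry into $L^\perp$, which has dimension $m+N$. Thus $Z$ is an $m\times m$ corner of a Haar unitary matrix of size $m+N$. By \cite{ZS00}, its eigenvalues have the following density on $\mathbb D^m$, where $\mathbb D$ is the unit disc:
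$$\frac1{m!\prod_{j<m}h_j}\prod_{j<l}|z_j-z_l|^2\prod_j(1-|z_j|^2)^{N-1},\qquad h_j:=\frac{\pi\,j!\,(N-1)!}{(j+N)!}.$$
Nothing here depends on $U$, so
\begin{equation}\label{eq:KR}
P_m=2^{-m^2}v_m\,\rho_0\;\E\Big[\prod_{j,l}|z_j-\bar z_l|\,;\ \Im z_j>0\text{ for all }j\Big].
\end{equation}

\medskip\noindent\textbf{Step 3: evaluation.}
The product $\prod_{j<l}|z_j-z_l|^2\prod_{j,l}|z_j-\bar z_l|$ is the modulus of the Vandermonde determinant of $z_1,\bar z_1,\dots,z_m,\bar z_m$. This determinant has constant argument when all $\Im z_j>0$. Put $e_a=z^a/\sqrt{h_a}$ and
$$T_{ab}:=\int_{\mathbb D}\sgn(\Im z)\,e_a\bar e_b\,(1-|z|^2)^{N-1}d^2z.$$
By de Bruijn's formula \cite{Bru55}, the expectation in \eqref{eq:KR} is $\prod_{a<2m}h_a^{1/2}\prod_{j<m}h_j^{-1}$ times the modulus of the Pfaffian of $(T_{ab})_{a,b<2m}$. Since $T_{ab}=0$ for even $a-b$, that modulus is $|\det(T_{2i+1,2j})|$. The constants multiply to
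$$2^{-2m^2-mN}(2\pi)^m\,\frac{\prod_{a<2m}\sqrt{a!\,(a+N)!}}{\prod_{j<m}j!^2\,(r+j)!\,(s+j)!}=\prod_{j<m}c(j,j)\,c(j+r,j+s).$$

To compute $T_{ab}$, write $z=\tanh((t+i\phi)/2)$ with $|\phi|<\pi/2$. Then $\sgn\Im z=\sgn\phi$, and
$$(1-|z|^2)^{N-1}d^2z=\tfrac14|1-z^2|^{N+1}\cos^{N-1}\phi\,dt\,d\phi.$$
By \eqref{eq:gen},
$$\sqrt{\pi/N}\;i^ae_a(z)=(1-z^2)^{-\lambda}\int_\R\q_a^\lambda(k)\,\omega_\lambda(k)\,e^{ikt-k\phi}\,dk.$$
Plancherel's theorem in $t$ now gives
$$T_{ab}=i^{b-a}\,\frac N2\int_\R\q_a^\lambda\q_b^\lambda\,\omega_\lambda^2\int_{-\pi/2}^{\pi/2}\sgn(\phi)\,e^{-2k\phi}\cos^{N-1}\phi\,d\phi\,dk.$$
Cauchy's beta integral says that $\int_{-\pi/2}^{\pi/2}e^{-2k\phi}\cos^{N-1}\phi\,d\phi=2/(N\omega_\lambda(k))$. Hence $T_{ab}=-i^{b-a}\int\q_a^\lambda\q_b^\lambda\sigma_N\omega_\lambda\,dk$. The phases do not affect the modulus of the determinant.\qed

\subsection{Proof of Lemma \ref{lem:szego}}

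We drop the index $\nu$. We first claim that
\begin{equation}\label{eq:tail}
\int\q_j^2\,\frac{R^2}{R^2+k^2}\,\omega\,dk\le\frac{CR}j\qquad(j,R\ge1).
\end{equation}
We may assume $j\ge R$. For any polynomial $u$, Cauchy--Schwarz bounds the left side by $\|\q_j-ku\|^2+R^2\|u\|^2$, with norms in $L^2(\omega)$. Take $M=\lceil j/R\rceil$ and
$$u=\sum_{l<M}(-1)^l(1-l/M)\,\q_{j+2l+1}/a_{j+2l+1}.$$
By \eqref{eq:rec}, $\q_j-ku$ has at most $M$ nonzero coefficients in the basis $(\q_l)$, each $O(1/M)$. Also $\|u\|^2=O(M/j^2)$. This proves \eqref{eq:tail}.

Darboux's method applied to \eqref{eq:gen} gives, for odd $j$ and locally uniformly in $k$,
$$\q_j(k)^2\omega(k)=\frac2{\pi j}\sin^2\big(k\log(2j)-\arg\Gamma(\nu+ik)\big)+O(j^{-2}).$$
So $(\log m)^{-1}\sum_{j<m}\q_{2j+1}^2\omega$ is locally bounded and tends to $1/(2\pi)$ for $k\ne0$. By \eqref{eq:tail}, its integral against $k^{-2}$ over $|k|>R$ is $O(1/R)$. Let $\Pi$ be the orthogonal projection onto odd polynomials of degree less than $2m$. We have shown that
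$$\tr(\Pi\log\psi)/\log m\longrightarrow\pi^{-1}\int_0^\infty\log\psi\,dk.$$

Let $(f_j)$ be an orthonormal eigenbasis of $\Pi\psi\Pi$ in the range of $\Pi$. The variance of $\psi$ under the density $f_j^2\omega$ is $\|(1-\Pi)\psi f_j\|^2$. Taylor's formula for the logarithm therefore gives
$$|\log\det(\Pi\psi\Pi)-\tr(\Pi\log\psi)|\le C\|(1-\Pi)\psi\Pi\|_{HS}^2.$$
Multiplication by $\psi$ preserves parity, so the last norm can only increase if $\Pi$ is replaced by the projection onto all polynomials of degree less than $2m$. By the Christoffel--Darboux formula, its square is then at most
$$4a_{2m}^2\iint\Big(\frac{\psi(k)-\psi(l)}{k-l}\Big)^2\q_{2m}(k)^2\,\q_{2m-1}(l)^2\,\omega(k)\omega(l)\,dk\,dl.$$
The difference quotient is $O((1+|k|)^{-1}(1+|l|)^{-1})$, so this is $O(1)$ by \eqref{eq:tail} with $R=1$.\qed

\subsection{Proofs of Lemmas \ref{lem:linear} and \ref{lem:rigid}}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
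Let $\hat\Theta=I_N\oplus\Theta$. Write $W=\left(\begin{smallmatrix}M&B\\B^*&X\end{smallmatrix}\right)$ with respect to the eigenspaces of $\hat\Theta$, which have dimensions $m+N$ and $m$. The identity $W^2=1$ gives $MB=-BX$, $B^*B=1-X^2$ and $M^2=1-BB^*$. So the spectrum of $M$ consists of that of $-X$ and $N$ eigenvalues $\pm1$. As $\tr W=r-s$, exactly $r$ of the latter equal $+1$. Since $X$ has the matrix beta law above, the eigenvalues of $M$ are distributed as the $\cos\theta_j$. By invariance, the eigenvectors of $M$ may be taken Haar distributed and independent of its eigenvalues.

For $|x|<1$, the matrix $W-x\hat\Theta$ is invertible with signature $(m+r,m+s)$, and
\begin{equation}\label{eq:sq}
(W-x\hat\Theta)^2=1+x^2-2x\diag(M,-X).
\end{equation}
Let $F(x)$ be the compression of $(W-x\hat\Theta)^{-1}$ to $\C^N$. By \eqref{eq:sq}, it is also the compression of $(M-x)(1-2xM+x^2)^{-1}$. A uniform $N$-frame is a Gaussian matrix multiplied on the right by an invertible matrix. So $F$ has the law of $F_m$, up to a congruence that does not depend on $x$.

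By the Schur complement formula, $F(x)$ is invertible if and only if $A-x\Theta$ is, and then their signatures add up to $(m+r,m+s)$. If $A-x\Theta$ is invertible for all real $x$, its signature is $(m,m)$, and so $F(x)\in\Omega$ on $(-1,1)$.

For the converse, it suffices to show that almost surely there is no real eigenvalue with $|x|\ge1$. Since $|A|\le1$, only $x=\pm1$ is possible. If $Av=\pm\Theta v$, then $|Av|=|v|$, so $Wv=\pm\hat\Theta v$. By \eqref{eq:sq}, $v$ lies in the $\pm1$ eigenspace of $M$. This is a uniform subspace of dimension at most $N$, so almost surely it has no nonzero vector orthogonal to $\C^N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
The points $\theta_1,\dots,\theta_m$ form a determinantal process. Its kernel projects onto $\varphi_0,\dots,\varphi_{m-1}$, the orthonormal Jacobi functions of parameters $(r,s)$ in $L^2(0,\pi)$. These functions are uniformly bounded, and for $\theta\le\pi/2$,
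$$\varphi_j(\theta)=\sqrt{2/\pi}\,\cos\big((j+\tfrac{N+1}2)\theta-\tfrac\pi4(2r+1)\big)+O\big(1/(1+j\theta)\big);$$
see \cite[(7.32.5) and Theorem 8.21.13]{Sze75}. Let $\mathcal N$ be the number of points in $(0,\theta]$, and put $v=m\theta$. Integration gives $\E\mathcal N\le Cv$ and $|\E\mathcal N-v/\pi|\le C\log^2(2+v)$.

Let $\ell_j^2=j(j+N+1)$, and let $\tilde\varphi_j$ be the functions of parameters $(r+1,s+1)$. The Jacobi differential equation gives, for $j<l$,
$$\int_0^\theta\varphi_j\varphi_l=\frac{\ell_l\,\varphi_j\tilde\varphi_{l-1}-\ell_j\,\varphi_l\tilde\varphi_{j-1}}{\ell_l^2-\ell_j^2}(\theta)=O\Big(\frac1{l-j}\Big).$$
This integral is also $O(\theta)$. Hence $\operatorname{Var}\mathcal N=\sum_{j<m\le l}(\int_0^\theta\varphi_j\varphi_l)^2\le C\log(2+v)$. The count $\mathcal N$ is a sum of independent Bernoulli variables \cite{HKPV06}. Bernstein's inequality gives $\P(|\mathcal N-v/\pi|>y)\le Ce^{-cy}$ for $y\ge v^{1/4}$. Sum this over integer $v$ and $v=m\pi/2$, and use monotonicity in $\theta$. The endpoint $\pi$ is treated by exchanging $r$ and $s$.
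\end{proof}

\section{Upper bound}

\subsection{Notation}

Let $f$ be one of the kernels $f_1(v)=\sqrt2e^{-v}$ and $f_2(v)=2\pi^{-1/2}(1+v^2)^{-1}$. For a right-continuous path $S:[0,\infty)\to\cH$ with $S(0-)=0$, set
$$\cY S(t):=e^{-t/2}\int_{[0,\infty)}f(ue^{-t})\,dS(u)=e^{-t/2}\int_0^\infty|f'(v)|\,S(e^tv)\,dv.$$
Let $B$ be Brownian motion in $\cH$, normalized as in \eqref{eq:cov}. Computing covariances shows that $\cY B$ has the law of $Y$ for either kernel. We take $Y=\cY B$.

For an interval $I=[\alpha,\beta]$, let $S^I(u):=S((u\vee e^\alpha)\wedge e^\beta)-S(e^\alpha)$, where the last term is omitted if $\alpha=-\infty$. Define the size $\|S\|_I$ to be
$$\sup_u u^{-1/2}|S^I(u)|,\qquad e^{-\beta/2}\sup_u|S^I(u)|,\qquad\text{or}\qquad e^{\alpha/2}\sup_uu^{-1}|S^I(u)|,$$
according as $I$ is bounded, $\alpha=-\infty$, or $\beta=\infty$. In all three cases,
\begin{equation}\label{eq:decay}
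|\cY S^I(t)|\le C\|S\|_I\exp\big(-\tfrac12(t-\beta)_+-\tfrac32(\alpha-t)_+\big).
\end{equation}
For $f=f_1$, the number $3/2$ can be replaced by any constant, at the cost of a larger $C$. We also use the weight
$$w_I(t):=e^{-\dist(t,\partial I)/4}.$$
For a pair of paths $S=(S^+,S^-)$, each condition is imposed on both components.

\medskip\noindent\textbf{The polynomial.}
Take $f=f_1$ and $S^\pm(u)=\sum_{i\le u\wedge n}(\pm1)^i\xi_i$. Then
\begin{equation}\label{eq:QY}
Q_n(x)=2^{-1/2}e^{t/2}\,\cY S^\pm(t)\qquad\text{for }x=\pm\exp(-e^{-t}).
\end{equation}

\noindent\textbf{The solvable model.}
Take $f=f_2$ and condition on the points $\theta_j$. Define a measure on $[0,\pi]$ and two paths by
$$\Sigma:=\sum_jg_jg_j^*\delta_{\theta_j}-\frac m\pi I_N\,d\theta,\quad S^+(u):=\Sigma\big\{\tfrac{2m}\pi\tan\tfrac\theta2\le u\big\},\quad S^-(u):=-\Sigma\big\{\tfrac{2m}\pi\cot\tfrac\theta2\le u\big\}.$$
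For $x\in[0,1)$, put $\tau=(1-x)/(1+x)=\pi e^t/(2m)$. The kernel in Lemma \ref{lem:linear} has integral zero over $[0,\pi]$. Rewriting it in terms of $\tau$ shows that $F_m(x)$ is a positive multiple of
\begin{equation}\label{eq:G}
G(\tau):=\int\Big[\frac{\tau^2}{\tau^2+\tan^2(\theta/2)}-\frac\tau{1+\tau}\Big]d\Sigma(\theta)=\frac{\sqrt\pi}2e^{t/2}\,\cY S^+(t)-\frac\tau{1+\tau}\Sigma([0,\pi]).
\end{equation}
The same formula holds for $F_m(-x)$, with $S^-$ and the reflection of $-\Sigma$.

\medskip
In both models the pair $S$ has independent increments; in the second we use this only up to time $m/2$. Note that $g_jg_j^*-I_N$ satisfies \eqref{eq:cov}. Donsker's theorem and the Burkholder inequality give
\begin{gather}
\big(a^{-1/2}S(au)\big)_{u\le1}\Longrightarrow\text{a pair of independent copies of }B,\label{eq:clt}\\
\E\sup_{u\le a}|S(u)|^q\le Ca^{q/2}.\label{eq:mom}
\end{gather}
For the polynomial these hold along all sequences with $1\ll a\le n$, where \eqref{eq:mom} uses $\E|\xi_0|^q<\infty$. For the solvable model they hold for every $q\ge2$, along all sequences of $K$-rigid configurations with $K^2\ll a\ll m$.

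\subsection{Proof of $\mathfrak{LimSup}$}

\begin{ppn}\label{ppn:upper}
Fix $\eps\in(0,1/3)$. Let $S=S_n$ be pairs with independent increments, constant after time $n^{1-\eps}$, which satisfy \eqref{eq:clt} and \eqref{eq:mom} for $n^\eps\le a\le n^{1-\eps}$. Let $0<\gamma<b_*$, with $4\gamma<q$ if $f=f_1$ and $6\gamma<q$ if $f=f_2$. Then, for some $\delta>0$,
$$\P\big(\mg(\cY S)\ge-\delta\text{ on }[\eps\log n,(1-2\eps)\log n]\big)\le n^{-2\gamma(1-3\eps)+o(1)}.$$
\end{ppn}

We first deduce $\mathfrak{LimSup}$. In the polynomial, when $e^t\le n^{1-2\eps}$, the coefficients beyond $n^{1-\eps}$ contribute at most $e^{-n^\eps}\sum_i|\xi_i|$ to \eqref{eq:QY}. This is $o(1)$ outside an event whose probability decays faster than every power of $n$. The same is true of $x^nQ_n(1/x)$, which must also stay in $\Omega$ because $n$ is even. The first $n^{1-\eps}$ coefficients of these two polynomials are independent. Applying the proposition twice gives $p_n^{(r,s)}\le n^{-4\gamma(1-3\eps)+o(1)}$.

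In the solvable model, Lemma \ref{lem:rigid} allows us to assume that the points are $(\log m)^2$-rigid. By high moment bounds on dyadic intervals, we may also discard the events that $|\Sigma([0,\pi])|>m^{1/2+\eps/4}$, or that $|S(u)|>m^{\eps/4}\sqrt u$ for some $u\ge m^{1-\eps}$. Each discarded event has probability smaller than every power of $m$. By \eqref{eq:decay} and \eqref{eq:G}, for $e^t\le m^{1-2\eps}$ the matrix $2\pi^{-1/2}e^{-t/2}G(\tau)$ is then within $o(1)$ of the transform of $S^+$ stopped at $m^{1-\eps}$. The same holds for $S^-$. The proposition gives $P_m\le m^{-2\gamma(1-3\eps)+o(1)}$.

Letting $\eps\downarrow0$ and increasing $\gamma$ proves $\mathfrak{LimSup}$. In particular $b_*\le b_{r,s}<\infty$.\qed

\subsection{Proof of Proposition \ref{ppn:upper}}

Let $I_1,\dots,I_k$ be consecutive intervals of length $T$, and let $I_0,I_{k+1}$ be the two remaining half-lines. Let $S$ be a path, or a pair, with independent increments. For $1\le i\le k$, put
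$$A_i:=\big\{\mg(\cY S^{I_i})\ge-\delta-Tw_{I_i}\text{ on }I_i\big\}.$$
Say that $j\ne i$ \emph{disturbs} $i$ if $|\cY S^{I_j}|>2^{-|i-j|-1}Tw_{I_i}$ somewhere on $I_i$, for some component. Let $D_j$ be the number of indices that $j$ disturbs.

\begin{lem}\label{lem:dec}
Let $z\in(0,1)$ and $\epsilon_j:=\E[z^{-D_j};D_j\ge1]$. For every $\cJ\subset\{1,\dots,k\}$,
$$\P\Big(\mg(\cY S)\ge-\delta\text{ on }\bigcup_{i\in\cJ}I_i\Big)\le\prod_{j\in\cJ}\big(\P(A_j)+z+2\epsilon_j\big)\prod_{j\notin\cJ}(1+\epsilon_j).$$
\end{lem}

\begin{proof}
On the event on the left, every $i\in\cJ$ for which $A_i$ fails is disturbed. So the indicator of the event is at most $\prod_{j\in\cJ}(\mathbf 1_{A_j}+z)\prod_{j=0}^{k+1}z^{-D_j}$. The factors with index $j$ depend only on $S^{I_j}$, so the expectation factorizes.
\end{proof}

Put $V_j=\|S\|_{I_j}$. If $j$ disturbs $j+d$ with $d\ge1$, then \eqref{eq:decay} gives $CV_je^{-(d-1)T/2}>2^{-d-1}T$. If it disturbs $j-d$, the same holds with the faster rate in \eqref{eq:decay}. Hence, for large $T$,
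$$D_j\ge1\quad\Longrightarrow\quad V_j\ge cT\ \text{ and }\ D_j\le2+\varkappa T^{-1}\log V_j.$$
Here $\varkappa=3$ for $f_2$, and $\varkappa>2$ is arbitrary for $f_1$. With $z=e^{-\gamma'T}$ we obtain
\begin{equation}\label{eq:epsj}
\epsilon_j\le z^{-2}\,\E\big[V_j^{\varkappa\gamma'};\,V_j\ge cT\big].
\end{equation}

Consider first $S=B$. Then $\P(V_j>v)\le CTe^{-cv^2}$. So for any fixed $\gamma'>0$ and all large $T$, the right side of \eqref{eq:epsj} is at most $z$. Applying \eqref{eq:decay} to the two half-lines outside an interval $I$ of length $T$ also gives
\begin{equation}\label{eq:cut}
\P\big(|Y-\cY B^I|\le Tw_I\text{ on }I\big)\ge1-Ce^{-cT^2}.
\end{equation}
Outside this exceptional event, $A_j$ forces $\mg(Y)\ge-2\delta$ on an interval of length $T-O(\log T)$. By \eqref{eq:bstar}, for $0<\gamma<b_*$ there is therefore $\delta>0$ such that $\P(A_j)\le e^{-\gamma T}$ for all large $T$. For later use, we record that Lemma \ref{lem:dec} then yields
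\begin{equation}\label{eq:gaps}
\P\Big(\mg(Y)\ge-\delta\text{ on }\bigcup_{i\in\cJ}I_i\Big)\le4^{k+2}e^{-\gamma T|\cJ|}.
\end{equation}

Now let $S=S_n$. Keep this $\delta$, fix a large $T$, and take $z=e^{-2\gamma T}$, with $\varkappa$ such that $2\varkappa\gamma<q$. Use as many intervals as fit in $[\eps\log n,(1-\eps)\log n]$, the last one ending at $(1-\eps)\log n$. The conditions defining $A_j$ and $\{V_j\ge cT\}$ are closed, and $V_j^{2\varkappa\gamma}$ is uniformly integrable by \eqref{eq:mom}. So \eqref{eq:clt} and \eqref{eq:epsj} give
$$\P(A_j)\le z+o(1),\qquad\epsilon_j\le z+o(1),$$
uniformly in $1\le j\le k$. Also $\epsilon_0=O(1)$ and $\epsilon_{k+1}=0$. By Lemma \ref{lem:dec}, the probability in the proposition is at most $C_T\,5^{(\log n)/T}n^{-2\gamma(1-3\eps)}$. Since $T$ can be taken arbitrarily large, the proposition follows.\qed

\section{Lower bound}

\subsection{Proof of $\mathfrak{LimInf}$}

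The following proposition handles all but a bounded number of scales. It is proved in Section \ref{sec:blocks}.

\begin{ppn}\label{ppn:lower}
Let $S=S_n$ be pairs with independent increments which satisfy \eqref{eq:clt} whenever $1\ll a\ll n$. Fix $\eps>0$ and an involution $J\in\Omega$. There are $\delta,C_0>0$ with the following property.

Fix any sufficiently large $a$, any sufficiently small $\kappa>0$, and any $R$. For all large $n$ there is $a'\in[\kappa n,C_0\kappa n]$ such that, with $I=[\log a,\log a']$, the following hold with probability at least $n^{-2b_*-\eps}$:
\begin{equation}\label{eq:chain}
\|S\|_I\le C_0,\qquad\mg(\cY S^I)\ge\delta\text{ on }I,\qquad\mg_J(\cY S^I)\ge\delta\text{ on }\{t\in I:\dist(t,\partial I)\le R\}.
\end{equation}
\end{ppn}

On this event, for $t\in I$, we have $\cY S^I(t)+\Delta\in\Omega$ whenever
\begin{equation}\label{eq:safe}
|\Delta|<\delta,\qquad\text{or}\qquad\mg_J(\Delta)>-\delta\ \text{ and }\ \dist(t,\partial I)\le R.
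\end{equation}
In each model we now impose conditions of probability bounded below on the remaining increments. The constants are chosen in the order $a,\kappa,M,\rho,R$, and do not depend on $n$ or $m$.

\medskip\noindent\textbf{The polynomial.}
Let $J=\sgn H$, with $H$ as in \eqref{eq:supp}. Take an integer $a\equiv3\pmod4$, and $\kappa$ so small that $a'\le n/4$. We impose three independent conditions.
\begin{enumerate}
\item The event \eqref{eq:chain} holds for $Q_n$ and for $x^nQ_n(1/x)$.
\item For $i\le a$, both $\xi_i$ and $\xi_{n-i}$ lie in a small fixed neighbourhood of $\gamma_0H$ if $i\equiv3\pmod 4$, and of $H$ otherwise.
\item For both signs and all $a'<i<n-a'$, we have $\big|\sum_{a'<j\le i}\big((\pm1)^j\xi_j-Mn^{-1/2}J\big)\big|\le\rho\sqrt n$.
\end{enumerate}
The third condition has probability bounded below, by Donsker's theorem and the full support of Wiener measure. So the total probability is at least $cn^{-4b_*-2\eps}$. The reversed polynomial satisfies the same conditions with $2\rho$ in place of $\rho$. It therefore suffices to check that $Q_n(x)\in\Omega$ for $|x|=\exp(-e^{-t})\le1$, with $t=\pm\infty$ allowed.

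Split $Q_n=Q^{\rm in}+Q^{\rm main}+Q^{\rm out}$ according to $i\le a$, $a<i\le a'$ and $i>a'$. The polynomial $1+x+x^2+\gamma_0x^3$ is strictly positive on $[-1,1]$. Hence, with $c_1>0$ independent of $a$,
$$\mg_J(Q^{\rm in})\ge c_1\sum_{i\le a}|x|^i,\qquad|Q^{\rm in}|\le Ca.$$
By Abel summation, the terms with $i\ge n-a'$ contribute at most $3C_0\sqrt n|x|^{n-a'}$. Applying Abel summation to the third condition as well, we get
$$\mg_J(Q^{\rm out})\ge(M/3-3C_0)\sqrt n\,|x|^{n-a'}-2\rho\sqrt n\,|x|^{a'},\qquad|Q^{\rm out}|\le C_M\sqrt n\,|x|^{a'}.$$

If $e^t\le a$, then $|Q^{\rm main}|+|Q^{\rm out}|\le3C_0\sqrt a\,|x|^a$ for large $n$. So $\mg_J(Q_n)>0$ if $a$ is large.

If $e^t\ge a'$, then $|x|^n\ge e^{-1/\kappa}$ and $|Q^{\rm main}|\le C_0\sqrt n$. So $\mg_J(Q_n)>0$ if $M$ is large and $\rho\le1$.

If $t\in I$, then $e^{-t/2}\sqrt n|x|^{a'}\le\kappa^{-1/2}\sqrt y\,e^{-y}$ with $y=a'e^{-t}$. Thus $\Delta=\sqrt2e^{-t/2}(Q^{\rm in}+Q^{\rm out})$ satisfies $\mg_J(\Delta)>-\delta$ on all of $I$ if $\rho$ is small. It satisfies $|\Delta|<\delta$ at distance more than $R$ from $\partial I$ if $R$ is large. By \eqref{eq:QY} and \eqref{eq:safe}, $Q_n(x)\in\Omega$.

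\medskip\noindent\textbf{The solvable model.}
By Lemma \ref{lem:rigid}, for a large constant $K$, with probability at least $1/2$ the points are $K$-rigid and $\theta_1,\dots,\theta_m$ are at distance at least $1/(Km)$ from $\{0,\pi\}$. Condition on such points. All bounds below are uniform in them.

Impose \eqref{eq:chain}, with $m$ in place of $n$. The times $a$ and $a'$ divide $[0,\pi]$ into an edge zone and a main zone at each end, and a middle zone $(\theta_0,\pi-\theta_0)$ with $\theta_0\asymp\kappa$.

Let $\Gamma=\sum_{\theta_j=0}g_jg_j^*$, which has rank $r$. Let $J'$ be the involution whose $+1$ eigenspace is the range of $\Gamma$. We require that the nonzero eigenvalues of $\Gamma$ lie in $[2a,3a]$, that $J'$ be close to $J$, and that $\sum|g_j|^2\le1/(4\pi K)$ over the other points of the edge zone. There are boundedly many such points, and none occurs before time $1/(\pi K)$. So these requirements have probability bounded below, and they imply
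\begin{equation}\label{eq:edge}
\mg_{J'}(S^+(u))\ge u/2,\qquad|S^+(u)|\le5a\qquad(0\le u\le a).
\end{equation}
Since $|\cY S^I|\le CC_0$, taking $J'$ close enough to $J$ ensures that \eqref{eq:safe} remains valid with $J'$ and $\delta/2$, and that $\mg_{J'}(J)\ge1/2$. At $\pi$ we do the same for $S^-$, with the range of the $s$ atoms there as the $-1$ eigenspace.

Fix a nonzero continuous function $\chi\ge0$ supported in $[\pi/3,2\pi/3]$. In the middle zone we require
$$\big|\Sigma((\theta_0,\theta])-M\sqrt m\,\chi(\theta)J\big|\le\rho\sqrt m.$$
This has probability bounded below. The reflection of $-\Sigma$ satisfies a condition of the same form. So it suffices to check that $G(\tau)\in\Omega$ for $0<\tau\le1$.

Write $G=G^{\rm edge}+G^{\rm main}+G^{\rm mid}+G^{\rm rest}$. The first two terms are the integrals of $\tau^2/(\tau^2+\tan^2(\theta/2))$ over the edge and main zones at $0$. The third is the part of the integral \eqref{eq:G} over the middle zone. Thus $G^{\rm main}=\frac{\sqrt\pi}2e^{t/2}\cY(S^+)^I(t)$. Integration by parts and \eqref{eq:edge} give
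\begin{gather*}
\mg_{J'}(G^{\rm edge})\ge c\min(e^t,a),\qquad|G^{\rm edge}|\le5a,\qquad|G^{\rm rest}|\le C\tau\sqrt{\kappa m},\\
G^{\rm mid}=M\sqrt m\,y(\tau)J+O_\kappa(\rho\tau\sqrt m),\qquad\text{where }y(\tau)\asymp\tau^2.
\end{gather*}

If $e^t\le a$, then $|G^{\rm main}|\le Ce^t/\sqrt a$ by \eqref{eq:decay}, and $|G^{\rm mid}|+|G^{\rm rest}|=O(e^t/\sqrt m)$. So $\mg_{J'}(G)>0$ if $a$ is large.

If $e^t\ge a'$, then $\tau\ge\kappa$ and $|G^{\rm main}|\le C\sqrt m$. So $\mg_{J'}(G)>0$ if $M$ is large and $\rho\le1$.

If $t\in I$, use $e^{-t/2}\tau\sqrt m\asymp\sqrt\tau$. After multiplication by $e^{-t/2}$, the term $G^{\rm rest}$ is uniformly small for small $\kappa$, and the error in $G^{\rm mid}$ is uniformly small for small $\rho$. The term $G^{\rm edge}$ and the leading part of $G^{\rm mid}$ have $\mg_{J'}\ge0$, and they are small away from $\partial I$ when $R$ is large. So \eqref{eq:safe} applies.

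Hence $P_m\ge cm^{-2b_*-\eps}$. Letting $\eps\downarrow0$ in both models proves $\mathfrak{LimInf}$.\qed

\subsection{Proof of Proposition \ref{ppn:lower}}\label{sec:blocks}

A \emph{block path} on $I=[0,T]$ is a path with $S=S^I$. We measure distances between block paths with $\|\cdot\|_I$.

\begin{lem}\label{lem:block}
Fix $\eps>0$ and $J$. There are arbitrarily large $T$, constants $M_2\ge M_1\ge1$, and a bounded open set $\mathcal O$ of block paths on $I=[0,T]$ with $\P(B^I\in\mathcal O)\ge e^{-(b_*+\eps)T}$, such that every $S\in\mathcal O$ satisfies:
\begin{enumerate}
\item[(i)] for $t\notin I$, both $\mg_J(\cY S(t))\ge-M_1w_I(t)$ and $|\cY S(t)|\le M_2w_I(t)$;
\item[(ii)] for each $t\in I$, either $\mg_J(\cY S(t))\ge4M_1w_I(t)$ or $\mg(\cY S(t))\ge4M_2w_I(t)$.
\end{enumerate}
Moreover $\mathcal O$ has an open subset $\mathcal O'$ with $\P(B^I\in\mathcal O')>0$, on which the first alternative in (ii) holds for all $t\in I$.
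\end{lem}

To prove the proposition, apply the lemma with $\eps/4$. Let $I$ be a union of consecutive intervals $I_1,\dots,I_k$ of length $T$, with $a'\in[\kappa n,e^T\kappa n]$. We require that, after Brownian rescaling, both components of each $S^{I_j}$ lie in $\mathcal O$, and that they lie in $\mathcal O'$ when $I_j$ is within distance $R$ of $\partial I$.

These sets are open, and \eqref{eq:clt} holds along every sequence of scales between $1$ and $n$. So if $a$ is large and $\kappa$ is small, each requirement of the first kind has probability at least $\frac12e^{-(2b_*+\eps/2)T}$. Each of the boundedly many requirements of the second kind has probability bounded below. If $T$ was chosen large, independence gives a probability at least $n^{-2b_*-\eps}$.

Summing a geometric series gives $\|S\|_I\le C_0$. For $t\in I_j$ we have $\sum_{i\ne j}w_{I_i}(t)\le3w_{I_j}(t)$. If the first alternative in (ii) holds at $t$, then (i) and superadditivity give $\mg_J(\cY S^I(t))\ge w_{I_j}(t)$. If the second holds, then (i) and the Lipschitz property give $\mg(\cY S^I(t))\ge w_{I_j}(t)$. This proves \eqref{eq:chain} with $\delta=e^{-T/8}$.\qed

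\subsection{Supporting lemmas and proof of Lemma \ref{lem:block}}

In this subsection $T$ is a large integer. For $j\in\mathbb Z$, put
$$\mu_j:=\min_{[j,j+1]}\mg(Y),\qquad U_j:=\sup_{t\in[j,j+1]}\big(|Y(t)|+|Y'(t)|+e^{-t/2}|B(e^t)|\big).$$
The Cameron--Martin norm of $B$ is equivalent to the $H^1(\R)$ norm of $e^{-t/2}B(e^t)$. Both $Y$ and $Y'$ are convolutions of this function with integrable kernels. So $(\sum_{|j|\le2T}U_j^2)^{1/2}$ is a $C$-Lipschitz function in Cameron--Martin directions, and its mean is $O(\sqrt T)$. Gaussian concentration gives
\begin{equation}\label{eq:U}
\P\Big(\sum_{|j|\le2T}U_j^2\le CT,\ \text{ and }U_j\le|j|\text{ for all }|j|>2T\Big)\ge1-e^{-(b_*+2)T}.
\end{equation}
We also use the following consequence of the Cameron--Martin formula and H\"older's inequality. For a Gaussian process $X$, a deterministic shift $h$ of Cameron--Martin norm $\|h\|$, and $0<\vartheta<1$,
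\begin{equation}\label{eq:CM}
\P(X+h\in\mathcal E)\le\P(X\in\mathcal E)^{1-\vartheta}e^{\|h\|^2/(2\vartheta)}.
\end{equation}

\begin{lem}\label{lem:anti}
There are $c_0,d_0,C>0$ such that, for every finite $d_0$-separated set $\cJ\subset\mathbb Z$, we can write
$$Y(t)=\tilde Y(t)+c_0\sum_{j\in\cJ}\zeta_j\sech\big((t-j)/2\big)I_N,$$
with i.i.d.\ standard Gaussians $\zeta_j$ independent of $\tilde Y$. Moreover, for all $\delta>0$,
$$\P\big(|\mu_j|\le\delta\text{ for all }j\in\cJ\,\big|\,\tilde Y\big)\le(C\delta)^{|\cJ|}.$$
\end{lem}

\begin{proof}
The functions $\sech((\cdot-j)/2)I_N$ have a bounded Gram matrix in the Cameron--Martin space of $Y$. For small $c_0$, the covariance of the sum is therefore dominated by that of $Y$. This gives the decomposition.

If $|\mu_j|\le\delta$, then $\min_{[j,j+1]}\lambda_r(Y)$ or $\max_{[j,j+1]}\lambda_{r+1}(Y)$ lies in $[-\delta,\delta]$. Fix one of these two choices for each $j$, and fix $\tilde Y$. Suppose that two vectors $\zeta$ satisfy all the chosen conditions, and that their $\ell^\infty$ distance $d$ is attained at $j$. For large $d_0$, the corresponding paths differ on $[j,j+1]$ by $I_N$ times a scalar of constant sign and modulus at least $cd$. Hence $cd\le2\delta$. So the admissible $\zeta$ lie in a cube of side $C\delta$.
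\end{proof}

\begin{lem}\label{lem:margin}
For every $\eta>0$, we have $\P\big(\mg(Y)\ge e^{-\eta T}\text{ on }[0,T]\big)\ge e^{-b_*T-o(T)}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:dec} to $B$, with $\delta=e^{-T}$ and $z=e^{-(b_*+1)T}$, and let $k\to\infty$. Since $\epsilon_j\le z$, the definition \eqref{eq:bstar} forces $\P(A_1)+3z\ge e^{-b_*T}$. By \eqref{eq:cut}, the event
$$\mathcal E:=\{\mg(Y)\ge-e^{-T}-2Tw_{[0,T]}\text{ on }[0,T]\}$$
has probability at least $\frac12e^{-b_*T}$.

Fix a small $\eps>0$ and an integer $j\in[0,T)$. Let $\mathcal T_j$ be the set of points of $[0,T]$ at distance at least $\log^2T$ from $\{0,j,T\}$. By \eqref{eq:gaps}, used with a large fixed block length, there is $\delta>0$ such that, uniformly in $j$,
$$\P\big(\mg(Y)\ge-\delta\text{ on }\mathcal T_j\big)\le e^{-(b_*-\eps/2)T}.$$
(If $b_*=0$, this is trivial.) Use Lemma \ref{lem:anti} with $\cJ=\{j\}$, and put $\mathcal E_j=\{\mg(\tilde Y)\ge-\delta/2\text{ on }\mathcal T_j\}$. For large $T$, the event $\mathcal E\cap\{|\zeta_j|\le T\}$ is contained in $\mathcal E_j$. Also, $\mathcal E_j\cap\{|\zeta_j|\le1\}$ implies $\mg(Y)\ge-\delta$ on $\mathcal T_j$. Therefore
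$$\P\big(\mathcal E,\ |\mu_j|\le e^{-\eps T}\big)\le\P(|\zeta_j|>T)+Ce^{-\eps T}\P(\mathcal E_j)\le C'e^{-(b_*+\eps/2)T}.$$
The sum over $j$ is negligible compared with $\P(\mathcal E)$.

On $\mathcal E$ we have $\mu_j\ge-e^{-\eps T}$ whenever $[j,j+1]$ meets $[5\eps T,(1-5\eps)T]$. So $\mg(Y)\ge e^{-\eps T}$ on that interval with probability at least $\frac14e^{-b_*T}$. The lemma follows by stationarity, since $\eps$ is arbitrarily small.
\end{proof}

\begin{lem}\label{lem:ends}
Fix a small $\eps>0$ and $J$. There is $\eta\in(0,1/40)$ such that the following holds for all large $T$, with $\ell=\lceil10\eta T\rceil$. There are integers $t_0\in[0,\eps T]$ and $t_1\in[T-\eps T,T]$ such that, with probability at least $e^{-(b_*+\eps)T}$,
\begin{equation}\label{eq:ends}
\mg(Y)\ge\tfrac12e^{-\eta T}\text{ on }[t_0-1,t_1+1],\qquad\mg_J(Y)\ge0\text{ on }[t_0-\ell,t_0-1]\cup[t_1+1,t_1+\ell].
\end{equation}
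\end{lem}

\begin{proof}
No constant in this proof depends on $\eta$, which is chosen last.

\emph{Choice of the endpoints.}
Put $L_j=(\log_+(1/|\mu_j|))^{1/2}$ for $0\le j<T$. By Lemma \ref{lem:anti}, for all large integers $l$,
$$\P\big(\#\{j:L_j\ge l\}\ge C_1T/l^2\big)\le2^T(Ce^{-l^2})^{C_1T/(d_0l^2)}\le e^{-(b_*+2)T},$$
provided $C_1$ is large. On the event of Lemma \ref{lem:margin} we have $L_j\le\sqrt T$. Summing over $l\le\sqrt T$, we see that with probability at least $e^{-b_*T-o(T)}$ that event holds together with $\sum_jL_j\le CT$ and the event in \eqref{eq:U}.

The Hardy--Littlewood maximal inequality now gives $K=K(\eps)\ge2$ and points $t_0,t_1$ in the stated ranges such that, for $i=0,1$,
\begin{equation}\label{eq:good}
L_j\le K(1+|j-t_i|)\quad(0\le j<T),\qquad\sum_{|j-t_i|\le d}U_j^2\le Kd\quad(1\le d\le T).
\end{equation}
At the cost of a factor $T^{-2}$, we may take $t_0$ and $t_1$ deterministic.

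\emph{The shift at $t_0$.}
By \eqref{eq:good}, there are $\rho=\rho(\eps)\in(0,1/4)$ and an involution $J_0$, from a finite set depending only on $\eps$, such that $\mg_{J_0}(Y)\ge2\rho$ on $[t_0-\rho,t_0]$. The involutions in $\Omega$ form a connected Grassmannian. So there is a continuous path $J(t)$ of them, equal to $J_0$ for $t\ge t_0-\rho$ and to $J$ for $t\le t_0-1$. Let $h_0(t)=\chi(t)J(t)$, where $\chi\ge0$ is continuous, is supported in $[t_0-3,t_0]$, and equals $K+2$ on $[t_0-2,t_0-\rho]$. Then
$$\mg(Y+h_0)\ge2\rho\text{ on }[t_0-1,t_0],\qquad\mg_J(Y+h_0)\ge2\text{ on }[t_0-2,t_0-1].$$
Up to translation, $h_0$ ranges over a finite family. Put also
$$h_1:=\sum_{j=t_0-\ell}^{t_0-3}3\lceil U_j+1\rceil\,\mathbf 1_{[j,j+1)}\,J.$$
Let $\varphi$ be a centered Gaussian density. If its variance is small enough, depending only on $\eps$, then \eqref{eq:good} implies the following.
\begin{itemize}
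\item $|h_0*\varphi-h_0|\le\rho/2$ everywhere.
\item $h_1*\varphi$ is a nonnegative multiple of $J$. The multiple is at least $U_j+1$ on each interval $[j,j+1]$ in the sum, and at most $\rho/2$ on $[t_0-1,\infty)$.
\item $|(h_0+h_1)*\varphi(t)|\le\frac14\exp(-K^2(2+t-t_0)^2)$ for $t\ge t_0$. On $[t_0,t_1]$ this is at most $\frac14\mg(Y(t))$.
\end{itemize}
Let $h$ be the sum of $(h_0+h_1)*\varphi$ and the analogous function at $t_1$. By these three properties, $Y+h$ satisfies \eqref{eq:ends} for large $T$.

\emph{The cost.}
The spectral density of $Y$ is proportional to $\sech(\pi k)$. So convolution with $\varphi$ maps $L^2$ boundedly into the Cameron--Martin space, and \eqref{eq:good} gives $\|h\|^2\le C(\eps)\ell$. The integer heights in $h_1$ have sum at most $C(\eps)\ell$, so $h$ takes at most $e^{C(\eps)\ell}$ values. For one deterministic $h$, therefore, $Y+h$ satisfies \eqref{eq:ends} with probability at least $\exp(-b_*T-C(\eps)\eta T-o(T))$. Apply \eqref{eq:CM} with $\vartheta=\sqrt\eta$, and choose $\eta$ small.
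\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:block}]
Intersect the event \eqref{eq:ends} with the event in \eqref{eq:U}. The maximal inequality gives integers $\alpha\in[t_0-\ell,t_0-\ell/2]$ and $\beta\in[t_1+\ell/2,t_1+\ell]$ such that
$$U_j\le K'\big(1+\min(|j-\alpha|,|j-\beta|)\big)\quad\text{for all }j\in\mathbb Z,$$
with $K'$ independent of $T$. Fix $\alpha$ and $\beta$ at the cost of a factor $T^{-2}$. Put $I=[\alpha,\beta]$ and $w=w_I$. The sizes of $B$ on the four half-lines with endpoint $\alpha$ or $\beta$ are bounded independently of $T$. By \eqref{eq:decay}, there is $M_1$ independent of $T$ such that
$$|Y-\cY B^I|\le(M_1-1)w\text{ on }I,\qquad|\cY B^I|\le(M_1-1)w\text{ off }I.$$

Let $S_\circ$ be the path with $dS_\circ(u)=\mathbf 1_I(\log u)\,w(\log u)\,u^{-1/2}J\,du$. Its Cameron--Martin norm is at most $2\sqrt N$. We have $\cY S_\circ=yJ$, where
$$y(t)=\int_If(e^{v-t})\,e^{(v-t)/2}\,w(v)\,dv.$$
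Thus $0\le y\le Cw$ on $\R$, and $y\ge cw$ on $I$. Put $M'=5M_1/c$, $M_2=M_1+CM'$, and $S=B^I+M'S_\circ$.

Off $I$, the path $S$ satisfies both inequalities in (i) with $w$ to spare. At points of $I$ where $\mg_J(Y)\ge0$, we get $\mg_J(\cY S)\ge(4M_1+1)w$. All other points of $I$ lie in $[t_0-1,t_1+1]$. There $w=O(e^{-5\eta T/4})$, so for large $T$,
$$\mg(\cY S)\ge\tfrac12e^{-\eta T}-M_2w\ge(4M_2+1)w.$$

The shift $M'S_\circ$ has bounded norm. By \eqref{eq:CM}, $B^I$ itself satisfies (i) and (ii) with $w$ to spare with probability at least $e^{-(b_*+2\eps)T}$. Restrict to a large ball, at the cost of a factor $1/2$. By \eqref{eq:decay}, all block paths in a small neighbourhood of the resulting set satisfy (i) and (ii).

The path $M'S_\circ$ satisfies (i) and the first alternative in (ii) everywhere, again with $w$ to spare. Let $\mathcal O'$ be a small ball around it, and let $\mathcal O$ be the union of $\mathcal O'$ and the neighbourhood above. Since $|I|\ge(1-2\eps)T$, the lemma follows by Brownian scaling, after renaming $T$ and $\eps$.
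\end{proof}

\end{document}
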